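\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cam}{\mathscr{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Campana points on log Fano hyperplane arrangements}
\author{Claude}
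\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G05 (11D41, 11G35, 14G12, 14J45)}
\keywords{Campana points, $m$-full numbers, hyperplane arrangements, thin sets.}

\begin{abstract}
We prove that the coprime $m$-full solutions of $x_1+\dots+x_s=0$ are Zariski dense whenever $s>m$, and that they are not thin whenever $s>m+1$. This establishes Campana's density conjecture for these orbifolds in the entire log Fano range. For any arrangement of hyperplanes in general position over a number field, we show that the Campana points are not thin for all but at most two of the common weights that make the orbifold log Fano. For unequal weights we come essentially within a factor of two of the log Fano condition. The proofs construct, by linear algebra, families of everywhere locally soluble rational curves with high contact along the boundary.
\end{abstract}

\maketitle
\tableofcontents

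\section{Introduction}

Our starting point is the work of Pieropan and Schindler \cite{PS}. They count Campana points on split toric varieties with torus invariant boundary, with the aim of proceeding to subvarieties of toric varieties and to other log Fano varieties. The conjecture they verify, \cite[Conjecture 1.1]{PSTVA}, applies to log Fano orbifolds whose Campana points are not thin. Behind this hypothesis stands a conjecture of Campana \cite[Conjecture 12.21]{Cam11}, which predicts that the Campana points of every log Fano orbifold become Zariski dense after a finite extension of the base. In the toric case this is elementary. It has been open in most of the log Fano range already for the simplest subvarieties of toric varieties, the linear subspaces of projective space. These are the subject of this article.

Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. Let $n,r\geq1$ and $s=n+r+1$. Fix vectors $\bu_1,\dots,\bu_s\in\OO_S^r$ such that any $r$ of them have determinant in $\OO_S^\times$, and put
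\[
L=\Big\{\bx\in\A^s:\sum_{i=1}^s x_i\bu_i=0\Big\},\qquad X=\PP(L)\cong\PP^n,\qquad D_i=X\cap\{x_i=0\}.
\]
Every arrangement of $s\geq n+2$ hyperplanes of $\PP^n_K$ in general position has this form once $S$ is large enough. Given integers $m_1,\dots,m_s\geq2$, called weights, let $\Delta=\sum_i(1-1/m_i)D_i$. The orbifold $(X,\Delta)$ is log Fano if and only if
\begin{equation}\label{eq:fano}
\sum_{i=1}^s\frac1{m_i}>r.
\end{equation}
We write $\Cam$ for the set of its Campana $\OO_S$-points outside the boundary. These are the points $(x_1:\dots:x_s)\in X(K)$ with nonzero coordinates such that for all $v\notin S$
\begin{equation}\label{eq:campana}
\ord_vx_i-\min_j\ord_vx_j\in\{0\}\cup\ZZ_{\geq m_i}\qquad(1\leq i\leq s).
\end{equation}
If $\OO_S=\ZZ$, this means that the $x_i$ can be taken to be $m_i$-full integers, of either sign, with $\gcd(x_1,\dots,x_s)=1$. Our general result is the following criterion.

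\begin{theorem}\label{thm:general}
Assume that there is a positive integer $d$ with
\begin{equation}\label{eq:criterion}
s\geq r(d+1)+2\qquad\text{and}\qquad\sum_{i=1}^s\Big\lfloor\frac d{m_i}\Big\rfloor>rd.
\end{equation}
Then $\Cam$ is not thin in $X(K)$. In particular, it is Zariski dense.
\end{theorem}

\begin{cor}\label{cor:general}
The set $\Cam$ is not thin in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $m_i\leq(n-1)/r$ for all $i$;
\item $\sum_{i=1}^s1/m_i>r(2+1/n)$.
\end{enumerate}
\end{cor}

When all weights equal $m$, condition \eqref{eq:fano} reads $m\leq n/r+1$. Hence, for every arrangement, part (i) proves Campana's conjecture for all log Fano values of $m$ with at most two exceptions, and with at most one exception if $r\nmid n$.

The most studied case is $r=1$. Here we can treat the remaining values as well.

\begin{theorem}\label{thm:fermat}
Let $m\geq2$, let $X\subseteq\PP^{s-1}$ be the hyperplane $x_1+\dots+x_s=0$, and let $m_1=\dots=m_s=m$. For every $K$ and $S$, in particular for $\OO_S=\ZZ$, the following hold.
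\begin{enumerate}[label=(\roman*)]
\item If $(X,\Delta)$ is log Fano, that is, if $s\geq m+1$, then $\Cam$ is Zariski dense in $X$.
\item If $s\geq m+2$, then $\Cam$ is not thin.
\end{enumerate}
\end{theorem}

For $s<m$ the orbifold is of general type, and Campana's conjecture predicts that $\Cam$ is not dense.

The equation in Theorem \ref{thm:fermat} has mostly been approached by the circle method. For $m=2$ there are asymptotic formulas of Van Valckenborgh \cite{VV} for $s\geq5$ and of Shute \cite{Shute} for $s=4$. For general $m$, Browning and Yamagishi \cite{BY} require $s>m(m+1)$, and the refinement in \cite{BBKOPW} still requires about $m^2$ variables. The recent linear bound in Waring's problem of Chow and Dietmann \cite{CD} opens the way to lower bounds when $s$ is a sufficiently large multiple of $m$. However, even square root cancellation in the exponential sums only reaches $s>2m$, and $\sum_i1/m_i>2r$ in general. Corollary \ref{cor:general}(ii) essentially attains this barrier for all weights. For equal large weights our results need about half as many variables.

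On the qualitative side, Nakahara and Streeter \cite{NS} proved weak approximation for Campana points when there are at most $n+1$ hyperplanes, or $n+2$ hyperplanes of weight $2$. Wei \cite{Wei} proved it for log Fano orbifolds over $\PP^1$, and for $n+3$ hyperplanes of weight $2$ with $n\geq2$. Wei lifts a rational point to a twist of a Fermat cover, on which weak approximation is known. He chooses the point by strong approximation away from codimension two, so that the new bad primes can be repaired. We borrow this idea.

Weak approximation is not known for the Fermat covers in our range. For example, when $s=m+1$ they are hypersurfaces of degree $m$ in $\PP^m$. We therefore replace them by rational curves
\[
t\longmapsto(c_1P_1(t):\dots:c_sP_s(t)),
\]
where the zeros of $P_i$ have multiplicity at least $m_i$, except at two points of $\PP^1$. Over algebraically closed fields, curves with such contact conditions have been studied in \cite{Cam10,LT,CT}. Passing such a curve through a given rational point is a nonlinear problem. If instead the zeros of the $P_i$ are chosen first, then the condition that the curve lies in $X$ is linear in the twist $(c_1,\dots,c_s)$. The first inequality in \eqref{eq:criterion} gives this linear system enough solutions to make the curve locally soluble everywhere. The second makes the family of curves through a general point of $X$ irreducible. For $s=m+1$ the solutions come from the residue theorem.

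We do not prove an asymptotic formula, and the lower bound given by the method is below the conjectured order (Remark \ref{rem:count}). Nor do we prove weak approximation, or that $\Cam$ is not thin for $s=m+1$. For unequal weights, much of the range $r<\sum_i1/m_i\leq2r$ remains open.

Section \ref{sec:prelim} collects two approximation results and an interpolation lemma. In Section \ref{sec:curves} we give a criterion for the irreducibility of the family of curves through a general point. In Section \ref{sec:localglobal} we show how a family of curves yields Campana points. Theorem \ref{thm:general} and its corollary are proved in Section \ref{sec:general}, and Theorem \ref{thm:fermat} in Section \ref{sec:fermat}.

\subsection{Notation}
For a finite place $v$ we write $K_v$, $\OO_v$, $\FF_v$ and $\ord_v$ for the completion, its valuation ring, its residue field and the normalized valuation. ``Almost all'' means all but finitely many. Let $R_d$ be the space of binary forms of degree $d$ in $t=(t_0,t_1)$, and let $M=\max_im_i$.

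Let $V$ be a geometrically integral variety. A subset of $V(K)$ is thin if it is contained in the union of a proper closed subset and finitely many sets $\pi(Y(K))$, where $Y$ is integral and $\pi:Y\to V$ is generically finite of degree at least $2$.

We call a dominant rational map $V'\dashrightarrow V$ \emph{primitive} if its geometric generic fiber is irreducible, or equivalently if $K(V)$ is algebraically closed in $K(V')$. Compositions of primitive maps are primitive. The preimage of a thin set under a primitive morphism is thin, because $K(Y)\otimes_{K(V)}K(V')$ is a field for every $Y$ as above.

\section{Preliminaries}\label{sec:prelim}

Let $Z\subseteq\A^q_K$ be closed. We say that $\bw\in K_v^q$ \emph{avoids $Z$ at $v$} if $\bw\in\OO_v^q$ and its reduction does not lie on the closure of $Z$ in $\A^q_{\OO_K}$. Suppose that $F,G$ are fixed polynomials with $\{F=G=0\}\subseteq Z$. Then for almost all $v$, if $\bw$ avoids $Z$ at $v$, one of $F(\bw)$, $G(\bw)$ is a unit.

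The following is strong approximation away from codimension two for affine space, see \cite[Proposition 3.6]{CX}.

\begin{lemma}\label{lem:purity}
Let $Z\subseteq\A_K^q$ be closed of codimension at least $2$. Let $T$ be a sufficiently large finite set of finite places, and let $\Omega_v\subseteq K_v^q$ be nonempty open sets for $v\in T$. Then some $\bw\in K^q$ lies in $\Omega_v$ for all $v\in T$ and avoids $Z$ at all finite places outside $T$.
\end{lemma}

Thin sets can be avoided by congruence conditions.

\begin{lemma}\label{lem:thin}
Let $A\subseteq K^q$ be thin, let $h$ be a nonzero polynomial on $\A^q_K$, and let $T_0$ be a finite set of places. Then there are a nonempty finite set $T_1$ of finite places outside $T_0$, and points $\xi_v\in\FF_v^q$ with $h(\xi_v)\neq0$ for $v\in T_1$, with the following property. No point of $A$ is $v$-integral with reduction $\xi_v$ for all $v\in T_1$.
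\end{lemma}

\begin{proof}
After replacing $h$ by a multiple and normalizing the covers, we may assume that $A$ lies in the union of $\{h=0\}$ and sets $\pi_j(Y_j(K))$, $1\leq j\leq k$. Here $k\geq1$, each $Y_j$ is geometrically integral, and $\pi_j:Y_j\to\A^q$ is finite of degree at least $2$. Spread these morphisms out to finite morphisms over a ring of $T$-integers.

By \cite[Theorem 3.6.2]{Serre}, for each $j$ there are $\gamma_j<1$ and infinitely many $v$ with $|\pi_j(Y_j(\FF_v))|\leq\gamma_j|\FF_v|^q$. Choose distinct large places $v_1,\dots,v_k$ of this kind, and choose $\xi_{v_j}$ outside $\pi_j(Y_j(\FF_{v_j}))$ and outside $\{h=0\}$. The lemma follows, since a $K$-point of $Y_j$ above a $v_j$-integral point is $v_j$-integral.
\end{proof}

The last lemma is a vector valued form of the classical Wronskian argument.

\begin{lemma}\label{lem:interpolation}
Let $r\geq0$, and let $(\bu_i)_{i\in I}$ be finitely many vectors in $K^r$ such that any $r$ or fewer of them are linearly independent. Let $1\leq N_i\leq d$ be integers with $\sum_{i\in I}N_i\geq rd$. Then for general $(\alpha_i)_{i\in I}$ we have
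\[
\sum_{i\in I}\bu_i\otimes(t_0-\alpha_it_1)^{d-N_i}R_{N_i-1}=K^r\otimes R_{d-1}.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Treat the $\alpha_i$ as indeterminates, work over the field they generate, and put $(t_0,t_1)=(z,1)$. The left hand side is spanned by the vectors $\bu_i\otimes(z-\alpha_i)^{d-j}$ with $1\leq j\leq N_i$. Order them lexicographically by $(i,j)$. There are at least $rd$ of them, so we are done if they are independent.

Otherwise some vector, with index $(i,j)$ say, lies in the span $Y$ of its predecessors. Then $\partial/\partial\alpha_i$ maps every predecessor into $Y$, so $Y$ is stable under this derivation. As $Y$ contains $\bu_i\otimes(z-\alpha_i)^{d-1}$, it contains all derivatives of this vector, and hence $\bu_i\otimes R_{d-1}$. Since $\sum_{i'\neq i}N_{i'}\geq(r-1)d$, the induction hypothesis applies to the images of the other vectors $\bu_{i'}$ in $K^r/K\bu_i$.
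\end{proof}

\section{Curves with prescribed contact orders}\label{sec:curves}

Let $E=(e_{ij})$ be an $s\times N$ matrix of nonnegative integers all of whose row sums equal $d\geq1$. Zero columns are allowed. For $\ba\in\A^N$ put
\[
P_i(\ba;t)=\prod_{j=1}^N(t_0-a_jt_1)^{e_{ij}},
\]
and consider the scheme
\[
V_E=\Big\{(\bc,\ba)\in L\times\A^N:\sum_{i=1}^sc_iP_i(\ba;t)\bu_i=0\Big\}.
\]
Its points give curves $t\mapsto(c_iP_i(\ba;t))_i$ in $X$, and the projection $V_E\to L$ is evaluation at $\infty=(1:0)$. For $\bc\in L$ the sum lies in $K^r\otimes t_1R_{d-1}$. Thus $V_E$ is cut out of $L\times\A^N$ by $rd$ equations, each homogeneous of positive degree in $\ba$. The set $V_E$ is stable under the substitutions $a_j\mapsto\alpha a_j+\gamma$ with $\alpha\neq0$.

Let $\nu(\ba)$ be the number of distinct values among $a_1,\dots,a_N$. Let $\beta(\ba)$ be the degree of the greatest common divisor of the forms $P_i(\ba;t)$.

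\begin{prop}\label{prop:irreducible}
Assume that for all $\ba\in\A^N(\overline K)$ with $\beta(\ba)>0$ we have
\begin{equation}\label{eq:basepoints}
N-\nu(\ba)\geq r\beta(\ba)+2.
\end{equation}
Then the geometric generic fiber $F$ of $V_E\to L$ is irreducible.
\end{prop}

The first step of the proof is a logarithmic form of the fact that a rational curve through a general point is free, compare \cite[\S II.3]{Kollar}.

\begin{proof}
Stratify $\A^N$ according to which coordinates are equal. Fix a stratum $B$, and use the distinct values $\bb=(b_1,\dots,b_\nu)$ as coordinates on it. The number $\beta=\beta(\ba)$ is constant on $B$. Put $d'=d-\beta$, and let
\[
Q_i=\prod_{k=1}^\nu(t_0-b_kt_1)^{f_{ik}}
\]
be the quotient of $P_i$ by the greatest common divisor. As a set, $V_E\cap(L\times B)$ is the zero locus of
\[
\Psi:L\times B\to K^r\otimes t_1R_{d'-1},\qquad\Psi(\bc,\bb)=\sum_ic_iQ_i\bu_i.
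\]

\emph{Step 1.} We show that $\partial\Psi/\partial\bb$ is surjective at every point of $F\cap B$. This is trivial if $d'=0$. Suppose that it fails. Then the closed set where $\Psi=0$ and $\partial\Psi/\partial\bb$ is not surjective has an irreducible component that dominates $L$. Let $(\bc,\bb)$ be a general $\overline K$-point of this component. All $c_i$ are nonzero, and by generic smoothness the tangent space of the reduced component maps onto $L$. So for every $\dot\bc\in L$ there is $\dot\bb$ with
\begin{equation}\label{eq:tangent}
\sum_{i=1}^s\Big(\frac{\dot c_i}{c_i}-\sum_{k=1}^\nu f_{ik}\dot b_k\frac{t_1}{t_0-b_kt_1}\Big)c_iQ_i\bu_i=0.
\end{equation}

Let $\mathbf f_k=(f_{1k},\dots,f_{sk})$. Let $\mathcal F$ be the sheaf of $s$-tuples of rational functions on $\PP^1$ whose only poles are simple poles at the points $(b_k:1)$, with polar part proportional to $\mathbf f_k$. It is a vector bundle. Its global sections are spanned by the constant tuples and the tuples $\mathbf f_kt_1/(t_0-b_kt_1)$, and the latter span $H^0(\mathcal F(-\infty))$. Since $Q_i$ vanishes at $(b_k:1)$ whenever $f_{ik}\neq0$, there is a homomorphism
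\[
\psi:\mathcal F\to\OO(d')^r,\qquad(g_i)_i\mapsto\sum_ig_ic_iQ_i\bu_i.
\]
At each point of $\PP^1$ the vector $(c_iQ_i(t))_i$ is a nonzero element of $L$. It therefore has at least $r+1$ nonzero coordinates, and the corresponding $\bu_i$ span $K^r$. Hence $\psi$ is surjective.

Let $\mathcal N=\ker\psi$. Its fiber at $\infty$ is $\{(\dot c_i/c_i)_i:\dot\bc\in L\}$, and by \eqref{eq:tangent} this fiber is generated by global sections. So $\mathcal N$ is a sum of line bundles of nonnegative degree, and $H^1(\mathcal N(-\infty))=0$. It follows that
\[
H^0(\mathcal F(-\infty))\to H^0(\OO(d')^r(-\infty))
\]
is surjective. The image of this map is the image of $\partial\Psi/\partial\bb$, which is a contradiction.

\emph{Step 2.} By Step 1, $F\cap B$ has dimension at most $\nu-r(d-\beta)$. If $\beta>0$, this is at most $N-rd-2$ by \eqref{eq:basepoints}. If $\beta=0$, then $\Psi$ is the restriction of the map that defines $V_E$. So the Jacobian matrix of the $rd$ equations of $F$ has rank $rd$ along $F\cap B$, and $F$ is smooth of dimension $N-rd$ there.

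Every component of $F$ has dimension at least $N-rd$. Hence $F$ is a complete intersection that is regular in codimension one, and it is normal by Serre's criterion. It is also a cone containing the origin, so it is nonempty and connected. Therefore it is irreducible.
\end{proof}

\section{A local--global principle}\label{sec:localglobal}

Let $U=X\smallsetminus\bigcup_iD_i$. For $v\notin S$ let $\Cam_v\subseteq U(K_v)$ be the open subset defined by \eqref{eq:campana}.

For every set $I$ of $r+1$ indices there is a unique point $p_I\in X(K)$ whose coordinates vanish outside $I$. We call it a \emph{vertex}. By Cramer's rule its nonzero coordinates can be taken in $\OO_S^\times$. Consequently, for $v\notin S$, every point of $U(K_v)$ sufficiently close to a vertex lies in $\Cam_v$.

\subsection{A single curve}
An \emph{admissible curve} is a tuple $\bx=(x_1,\dots,x_s)$ of nonzero binary forms over $K$ of the same degree, without common zero, that satisfies $\sum_ix_i\bu_i=0$ and the following condition. There are independent linear forms $\ell_1,\ell_2$ over $K$ such that, for all $i$, every zero of $x_i$ in $\PP^1(\overline K)$ outside $\{\ell_1\ell_2=0\}$ has multiplicity at least $m_i$.

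\begin{lemma}\label{lem:curve}
Let $\bx$ be an admissible curve. Assume that for every $v\notin S$ there is $t_v\in\PP^1(K_v)$ with $\bx(t_v)\in\Cam_v$. Let $T$ be a finite set of places outside $S$. Then there is $t\in\PP^1(K)$, arbitrarily close to $t_v$ for all $v\in T$, with $\bx(t)\in\Cam$.
\end{lemma}

\begin{proof}
We may assume that $\ell_1=t_0$ and $\ell_2=t_1$. Then
\[
x_i(z,1)=\gamma_iz^{e_i}\prod_kg_{ik}(z)^{e_{ik}}
\]
with $\gamma_i\in K^\times$, monic $g_{ik}\in K[z]$ and $e_{ik}\geq m_i$. Enlarge $T$ so that it is nonempty and so that for $v\notin S\cup T$ the $\gamma_i$ are units, the $g_{ik}$ lie in $\OO_v[z]$, and the $x_i(z,1)$ generate the unit ideal of $\OO_v[z]$. As $\Cam_v$ is open, we may assume that $t_v=(z_v:1)$ with $z_v\neq0$ for $v\in T$.

By strong approximation there are $\xi,\eta\in\OO_{S\cup T}$ with $\xi$ close to $z_v^{-1}$ and $\eta$ close to $z_v$ for all $v\in T$. Put $z=\xi^M\eta^{M+1}$. For $v\in T$ this is close to $z_v$, so $\bx(z,1)\in\Cam_v$. In particular all $x_i(z,1)$ are nonzero. For $v\notin S\cup T$ the values $x_i(z,1)$ are integral, one of them is a unit, and
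\[
\ord_vx_i(z,1)=e_iM\ord_v\xi+e_i(M+1)\ord_v\eta+\sum_ke_{ik}\ord_vg_{ik}(z).
\]
Every term on the right is either $0$ or at least $m_i$.
\end{proof}

\subsection{Families of curves}
Let $W\subseteq\A^q_K$ be a dense open subset. Let $\bx(\bw;t)$ be a tuple of binary forms in $t$ whose coefficients are regular functions of $\bw\in W$, and assume that $\bx(\bw;\cdot)$ is an admissible curve for all $\bw\in W(K)$. Write
\[
\phi:\A^q\times\PP^1\dashrightarrow X
\]
for the resulting rational map. We consider two properties of the family.

\medskip
\noindent\emph{Property V}: The map $\phi$ is defined at some $K$-point of $\A^q\times\PP^1$ and sends it to a vertex.

\medskip
\noindent\emph{Property L}: There is a closed subset $Z\subseteq\A^q$ of codimension at least $2$ such that the following holds for almost all $v$. If $\bw\in W(K_v)$ avoids $Z$ at $v$, then $\bx(\bw;t)\in\Cam_v$ for some $t\in\PP^1(K_v)$.

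\begin{prop}\label{prop:family}
Assume that the family has Properties V and L. If $\phi$ is dominant, then $\Cam$ is Zariski dense. If $\phi$ is primitive, then $\Cam$ is not thin.
\end{prop}

\begin{proof}
Let $A\subseteq X(K)$ be a set that is not dense in the first case, and a thin set in the second. We construct a point of $\Cam\smallsetminus A$.

Identify $z\in\A^1$ with $(z:1)\in\PP^1$. Choose a nonzero polynomial $h(\bw,z)$ such that $\Omega=\{h\neq0\}$ is contained in $W\times\A^1$ and all $x_i(\bw;z,1)$ are invertible on $\Omega$. In both cases the set
\[
A'=\{(\bw,z)\in\Omega(K):\phi(\bw,z)\in A\}
\]
is thin in $K^{q+1}$.

Let $T_0$ be a finite set of finite places that contains the finite places of $S$ and the exceptions to Property L, and that is large enough for Lemma \ref{lem:purity}. We also require that for $v\notin T_0$ the polynomial $h$ is $v$-integral, and that all $x_i(\bw;z,1)$ are units at every point of $\OO_v^{q+1}$ where $h$ is a unit. Apply Lemma \ref{lem:thin} to $A'$, $h$ and $T_0$ to obtain $T_1$ and $(\xi_v)_{v\in T_1}$.

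For each $v\in(T_0\smallsetminus S)\cup T_1$ we choose $(\bw_v,z_v)\in\Omega(K_v)$ with $\phi(\bw_v,z_v)\in\Cam_v$. For $v\in T_1$ we take a lift of $\xi_v$. For $v\in T_0\smallsetminus S$ we take a point close to the one in Property V, which is possible as $\Omega(K_v)$ is dense in $K_v^q\times\PP^1(K_v)$.

By Lemma \ref{lem:purity} there is $\bw\in W(K)$ that is close to $\bw_v$ at all these places and avoids $Z$ at all finite places outside $T_0\cup T_1$. The curve $\bx(\bw;\cdot)$ then satisfies the hypothesis of Lemma \ref{lem:curve}. Hence there is $z\in K$, close to $z_v$ for $v\in T_1$, with $\phi(\bw,z)\in\Cam$. The point $(\bw,z)$ reduces to $\xi_v$ for all $v\in T_1$. So it lies in $\Omega(K)\smallsetminus A'$, and $\phi(\bw,z)\notin A$.
\end{proof}

\begin{remark}\label{rem:restriction}
Suppose that the restriction of $\phi$ to $\A^q\times\{t_*\}$ is primitive for some $t_*\in\PP^1(K)$. Then $\phi$ is primitive. Indeed, the local ring of this divisor contains $K(X)$ and is integrally closed. So it contains the algebraic closure of $K(X)$ in $K(\A^q\times\PP^1)$, and this field embeds over $K(X)$ into the residue field $K(\A^q)$.
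\end{remark}

\section{Campana points on hyperplane arrangements}\label{sec:general}

In this section we assume \eqref{eq:criterion}. We replace $d$ by the least positive integer that satisfies the second inequality, which preserves the first. Then
\begin{equation}\label{eq:minimal}
\sum_{i=1}^s\lfloor d'/m_i\rfloor\leq rd'\qquad(0\leq d'<d).
\end{equation}
Put $N_i=\lfloor d/m_i\rfloor$, and let $I=\{i:N_i\geq1\}$ and $J=\{i:N_i=0\}$. Since $N_i\leq d/2$ and $\sum_iN_i>rd$, we have $|I|>2r$. We number the coordinates so that $J=\{1,\dots,|J|\}$. The set $I_0=\{s-r,\dots,s\}$ is then contained in $I$, and all its elements exceed $rd+1$.

\subsection{The contact orders}
For $i\in I$ choose integers $e_{ij}\geq m_i$, $1\leq j\leq N_i$, with sum $d$. Choose also $\epsilon_1,\dots,\epsilon_s\in\{0,\dots,d\}$ such that
\begin{itemize}
\item $\epsilon_1=0$ and $\epsilon_2=d$;
\item each of $0,\dots,d-1$ occurs exactly $r$ times among the first $rd+1$ terms;
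\item each of $0,\dots,d$ occurs exactly $r$ times among the first $r(d+1)$ terms.
\end{itemize}
With variables $a_{ij},a',a''$ we put
\[
P_i=\begin{cases}
\prod_{j=1}^{N_i}(t_0-a_{ij}t_1)^{e_{ij}}&\text{if }i\in I,\\
(t_0-a't_1)^{\epsilon_i}(t_0-a''t_1)^{d-\epsilon_i}&\text{if }i\in J.
\end{cases}
\]
This defines a matrix $E$ as in Section \ref{sec:curves}, with $N=\sum_iN_i+2\geq rd+3$ columns.

\begin{lemma}\label{lem:basepoints}
The matrix $E$ satisfies \eqref{eq:basepoints}.
\end{lemma}

\begin{proof}
Consider values of the variables with $\beta>0$, and let $\nu$ be the number of distinct values. If $|J|\leq1$, the forms $P_i$ involve disjoint sets of variables. So at least $s$ variables take the same value, and
\[
N-\nu\geq s-1\geq rd+r+1\geq r\beta+2.
\]

If $|J|\geq2$, then $P_1=(t_0-a''t_1)^d$ and $P_2=(t_0-a't_1)^d$. Hence $a'=a''$, and the greatest common divisor is $(t_0-a't_1)^\beta$. For $i\in I$, at most $\lfloor(d-\beta)/m_i\rfloor$ of the $a_{ij}$ differ from $a'$. By \eqref{eq:minimal} we get $\nu\leq1+r(d-\beta)$, so again $N-\nu\geq r\beta+2$.
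\end{proof}

\subsection{The linear system}
From now on we fix $a'=0$ and $a''=1$, and we write $\ba=(a_{ij})\in\A^{N-2}$. We refer to the vectors
\[
\bu_i\otimes P_i(\ba;t)\in K^r\otimes R_d\qquad(1\leq i\leq s)
\]
as the \emph{columns}. The ambient space has dimension $\rho=r(d+1)\leq s-2$.

\begin{lemma}\label{lem:span}
\begin{enumerate}[label=(\roman*)]
\item Any $s-2$ of the columns span the ambient space over $K(\ba)$.
\item There is $\ba^*\in K^{N-2}$ at which the columns span and $P_i=t_0^d$ for all $i\in I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in I$ the form $P_i$ specializes to any power $(t_0-\alpha t_1)^d$ with $\alpha\in K$, and these powers span $R_d$. Determinants are multilinear. So, in order to find a specialization at which certain columns span, we may replace the forms $P_i$ with $i\in I$ that are at our disposal by arbitrary elements of $R_d$. We use the basis $G_e=t_0^e(t_0-t_1)^{d-e}$, $0\leq e\leq d$. Vectors $\bu_i\otimes G_{e(i)}$ with distinct indices $i$ span as soon as every exponent $e$ is used at least $r$ times.

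(i) Suppose that $|J|\leq\rho$. Then the indices in $J$ use no exponent more than $r$ times. Since $s-2\geq\rho$, enough indices of $I$ remain to bring every exponent up to $r$ uses. Suppose next that $|J|>\rho$. Then the indices in $J$ use every exponent at least $r$ times. If we delete $k$ indices of $J$ and $2-k$ indices of $I$, then at least $k$ indices of $I$ remain to fill the gaps.

(ii) For $i\in I_0$ put $a_{ij}=0$, so that $P_i=G_d$. For $i\leq rd+1$ use the form $G_{\epsilon_i}$.
\end{proof}

For every set $B$ of $\rho+1$ indices, Cramer's rule gives a relation $\bc^B(\ba)\in K[\ba]^s$ among the columns. It is supported on $B$, and its entries are signed maximal minors. At every point $\ba$ where the columns span, over any extension of $K$, these vectors generate all relations. Introduce variables $\blam=(\lambda_B)_B$, write $\bw=(\ba,\blam)\in\A^q$, and put
\[
\bc(\bw)=\sum_B\lambda_B\bc^B(\ba),\qquad x_i(\bw;t)=c_i(\bw)P_i(\ba;t).
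\]
Then $\sum_ix_i\bu_i=0$.

\begin{lemma}\label{lem:coprime}
The polynomials $c_1,\dots,c_s\in K[\bw]$ are irreducible, of degree one in $\blam$, and pairwise not proportional.
\end{lemma}

\begin{proof}
They are linear forms in $\blam$ over $K[\ba]$. By Lemma \ref{lem:span}(i), any two coordinates of a relation over $K(\ba)$ can be prescribed freely. So any two of the $c_i$ are linearly independent over $K(\ba)$.

It remains to show that no irreducible $\pi\in K[\ba]$ divides $c_i$. The polynomial $\pi$ involves some variable $a_{lj}$. By Lemma \ref{lem:span}(i), the columns with index outside $\{i,l\}$ have a nonzero maximal minor. This minor does not involve $a_{lj}$, so it is not divisible by $\pi$. Up to sign it is one of the coefficients of the linear form $c_i$.
\end{proof}

Let $\delta(\ba)$ be the product of the pairwise differences of the $N$ elements $0,1,a_{ij}$, and let
\[
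W=\{\delta c_1\cdots c_s\neq0\}\subseteq\A^q.
\]
For $\bw\in W(K)$ the forms $P_i$ have no common zero, because $|I|\geq2$. Hence $\bx(\bw;\cdot)$ is an admissible curve, with $\ell_1=t_0$ and $\ell_2=t_0-t_1$.

\subsection{Proof of Theorem \ref{thm:general}}
We verify the hypotheses of Proposition \ref{prop:family}.

\subsubsection{Property V}
At the point $\ba^*$ of Lemma \ref{lem:span}(ii) the forms $P_i$ with $i\in I_0$ coincide. So a coordinate vector of $p_{I_0}$ is a relation among the columns. As the columns span, it equals $\bc(\ba^*,\blam^*)$ for some $K$-point $\blam^*$. The map $\phi$ sends $(\ba^*,\blam^*,\infty)$ to $p_{I_0}$.

\subsubsection{Property L}
Let $Z$ be the union of the sets $\{c_i=c_j=0\}$ for $i\neq j$ and the sets $\{c_i=\delta=0\}$. It has codimension at least $2$ by Lemma \ref{lem:coprime}. Let $v$ be large, and let $\bw\in W(K_v)$ avoid $Z$ at $v$.

If all $c_i(\bw)$ are units, choose $z\in\OO_v$ congruent to none of $0,1,a_{ij}$. Then all $x_i(\bw;z,1)$ are units.

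Otherwise exactly one $c_i(\bw)$ is not a unit, and the elements $0,1,a_{i'j}$ have distinct reductions. Let $\alpha$ be a root of $P_i(\ba;z,1)$, and choose $z$ with $\ord_v(z-\alpha)=M$. If $P_k$ vanishes at $\alpha$, then $\ord_vx_k(\bw;z,1)\geq M$. If it does not, then $k\neq i$ and $x_k(\bw;z,1)$ is a unit. The second case occurs for some $k$, so $\bx(\bw;z,1)\in\Cam_v$.

\subsubsection{Dominance}
Let $V$ be the variety of pairs $(\bc,\ba)$ such that the columns span at $\ba$ and $\bc$ is a relation among them. It is a vector bundle over an open subset of $\A^{N-2}$, and its tangent spaces are given by the linearized equations. We claim that $V\to L$ is dominant.

At a general point of $V$ all $c_i$ are nonzero and the $a_{ij}$ are distinct. For fixed $i\in I$, the derivatives of $c_i\bu_i\otimes P_i$ with respect to the $a_{ij}$ then span
\[
\bu_i\otimes t_1H_iR_{N_i-1},\qquad\text{where }H_i=\prod_{j=1}^{N_i}(t_0-a_{ij}t_1)^{e_{ij}-1}.
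\]
The equality $\sum_{i\in I}\bu_i\otimes H_iR_{N_i-1}=K^r\otimes R_{d-1}$ is an open condition on $\ba$. By Lemma \ref{lem:interpolation} it holds when $a_{ij}=\alpha_i$ for general $\alpha_i$, so it holds for general $\ba$. For every $\dot\bc\in L$ the vector $\sum_i\dot c_i\bu_i\otimes P_i$ lies in $K^r\otimes t_1R_{d-1}$, and can therefore be cancelled by a variation of $\ba$. So the differential of $V\to L$ is surjective, which proves the claim.

\subsubsection{Primitivity}
The part of $V_E$ where $a'\neq a''$ is, over $L$, the product of the affine group of $\A^1$ and the slice $\{a'=0,\ a''=1\}$. The variety $V$ is open in this slice and dominates $L$. By Lemma \ref{lem:basepoints} and Proposition \ref{prop:irreducible}, the map $V\to L$ is primitive.

The map $\bw\mapsto(\bc(\bw),\ba)\in V$ is generically a surjection of vector bundles, so it is primitive. So is $L\dashrightarrow X$. The composition of these three maps is the restriction of $\phi$ to $t=\infty$. By Remark \ref{rem:restriction} the map $\phi$ is primitive, and Theorem \ref{thm:general} follows from Proposition \ref{prop:family}. \qed

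\subsection{Proof of Corollary \ref{cor:general}}
In case (i) take $d=M$. Then $s=n+r+1\geq r(d+1)+2$, and $\sum_i\lfloor d/m_i\rfloor\geq s>rd$.

In case (ii) we have $s\geq2\sum_i1/m_i>4r$. So the largest integer $d$ with $r(d+1)+2\leq s$ is positive. By maximality $s\leq r(d+2)+1$, that is, $n\leq r(d+1)$. Since $\lfloor d/m_i\rfloor\geq(d+1)/m_i-1$, we obtain
\[
\sum_{i=1}^s\Big\lfloor\frac d{m_i}\Big\rfloor>2r(d+1)+\frac{r(d+1)}n-r(d+2)-1\geq rd.
\]
Thus \eqref{eq:criterion} holds in both cases. \qed

\begin{remark}\label{rem:count}
Let $K=\QQ$, let all weights equal $m$, and let $s\geq r(m+1)+2$. Then $d=m$, and the forms $x_i$ are constant multiples of $m$-th powers of linear forms. So on the curve found in the proof of Proposition \ref{prop:family}, every $t\in\PP^1(\QQ)$ that satisfies finitely many congruence conditions gives a point of $\Cam\smallsetminus A$. Hence there are $\gg B^{2/m}$ Campana points of Weil height at most $B$ outside any given thin set. The order predicted by \cite{PSTVA} is $B^{s/m-r}$, which equals $B^{3/m}$ for $r=1$ and $s=m+3$.
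\end{remark}

\section{Sums of $m$-full numbers}\label{sec:fermat}

We now prove Theorem \ref{thm:fermat}. Thus $r=1$, $\bu_i=1$ and $m_i=m$. For $s\geq m+3$ we apply Theorem \ref{thm:general} with $d=m$. In the two remaining cases we gain unknowns by letting one or two coordinates contain an arbitrary linear factor, whose coefficients also enter the equation linearly.

\subsection{The case $s=m+2$}

\subsubsection{The family}
Let $\bw=(a_1,\dots,a_{m+1},\lambda_1,\dots,\lambda_{m+1})$. Write $\delta$ for the Vandermonde determinant of the $a_j$. Write $\delta_l$ and $\delta_{il}$ for the Vandermonde determinants with $a_l$, respectively $a_i$ and $a_l$, omitted. The divided difference of $\alpha\mapsto(z-\alpha)^m$ at the $m$ points $a_i$, $i\neq l$, is
\[
\sum_{i\neq l}\frac{(z-a_i)^m}{\prod_{j\neq i,l}(a_i-a_j)}=(-1)^{m-1}\Big(mz-\sum_{j\neq l}a_j\Big).
\]
We multiply by $\lambda_l\delta_l$ and sum over $l$. This gives
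\begin{equation}\label{eq:identity}
\sum_{i=1}^{m+1}c_i(z-a_i)^m+\ell(z)=0,
\end{equation}
where
\[
c_i=\sum_{l\neq i}\pm\lambda_l\delta_{il},\qquad\ell(z)=(-1)^m\sum_l\lambda_l\delta_l\Big(mz-\sum_{j\neq l}a_j\Big).
\]
Write $\ell(z)=\mu_1z+\mu_0$, and put
\[
x_i=c_i(t_0-a_it_1)^m\quad(i\leq m+1),\qquad x_{m+2}=t_1^{m-1}(\mu_1t_0+\mu_0t_1).
\]
These curves are admissible on $W=\{\delta\mu_1c_1\cdots c_{m+1}\neq0\}$.

\subsubsection{Property V}
Take $a_1=a_2$ and otherwise distinct values $a_j$, and take $\lambda_3=1$ and all other $\lambda_l=0$. Then $c_1,c_2\neq0$, while $\ell$ and all other $c_i$ vanish. So every $z\neq a_1$ is mapped to the vertex $p_{\{1,2\}}$.

\subsubsection{Property L}
For fixed $i$ the polynomials $\delta_{il}$ have no common factor. Hence $c_i$ is irreducible. It involves exactly the $\lambda_l$ with $l\neq i$, so the $c_i$ are pairwise coprime and coprime to $\delta$. The polynomial $\ell(a_i)$ is linear in $\blam$ and involves $\lambda_i$, so it is not divisible by $c_i$. Similarly $\mu_1$ is irreducible. It does not divide $\mu_0$, because $\sum_{j\neq l}a_j$ depends on $l$. Therefore the union $Z$ of the sets
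\[
\{c_i=c_j=0\}\ (i\neq j),\qquad\{c_i=\delta\,\ell(a_i)=0\},\qquad\{\mu_0=\mu_1=0\}
\]
has codimension at least $2$.

Let $v$ be large, and let $\bw\in W(K_v)$ avoid $Z$ at $v$. If all $c_i$ are units, we can choose $z\in\OO_v$ such that all terms of \eqref{eq:identity} are units. If $c_i$ is not a unit, choose $z$ with $\ord_v(z-a_i)=1$. Then the $i$-th term has valuation greater than $m$, and all other terms are units.

\subsubsection{Primitivity}
For distinct $a_i$ the polynomials $(z-a_i)^m$ form a basis of the polynomials of degree at most $m$. So $\bc$ is determined by $(\ba,\ell)$ through \eqref{eq:identity}. Moreover $\blam\mapsto\ell$ is a linear surjection onto the polynomials of degree at most one. By Remark \ref{rem:restriction}, it suffices to show that evaluation at $z=0$ is a primitive map from the space of pairs $(\ba,\ell)$ to $L$.

Let $\mathbf y\in L$ be the value at $z=0$. Put $b_i=1/a_i$ for $i\leq m+1$, $b_{m+2}=-\mu_1/\mu_0$ and $b_{m+3}=0$. On substituting $z=t_1/t_0$, the identity \eqref{eq:identity} becomes
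\[
\sum_{i=1}^{m+1}y_i(t_0-b_it_1)^m+y_{m+2}(t_0-b_{m+2}t_1)(t_0-b_{m+3}t_1)^{m-1}=0.
\]
This is the equation of a scheme $V_E$ with $d=m$ and $N=m+3$. The space of pairs $(\ba,\ell)$ is birational to the open subset $V$ of the slice $\{b_{m+3}=0\}$ on which $b_1,\dots,b_{m+1}$ are distinct. At a general point of $V$ all $y_i$ are nonzero, and the derivatives with respect to $b_1,\dots,b_m$ span $t_1R_{m-1}$. Hence $V$ dominates $L$.

We check \eqref{eq:basepoints}. If $\beta>0$, then $b_1=\dots=b_{m+1}$, and at least one of $b_{m+2},b_{m+3}$ has the same value. If both do, then $\beta=m$ and $N-\nu=m+2$. Otherwise $\beta\leq m-1$ and $N-\nu=m+1$. So Proposition \ref{prop:irreducible} applies. By translation, $V_E$ is the product over $L$ of $\A^1$ and the slice. Hence $V\to L$ is primitive, and $\Cam$ is not thin by Proposition \ref{prop:family}.

\subsection{The case $s=m+1$}
For $m=2$ the points $((z^2-1)^2:4z^2:-(z^2+1)^2)$, with $z$ a positive even integer, lie in $\Cam$ and are dense in the line $X$. We assume from now on that $m\geq3$.

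\subsubsection{The family}
Let $a_1,\dots,a_{m-1}$ be distinct and nonzero, let $f(y)=\prod_{i=1}^{m-1}(y-a_i)$, and consider the differential
\[
\omega=\frac{(t_0-yt_1)^{m+1}}{y^2f(y)}\,\mathrm dy.
\]
Put
\[
\ell_1=t_0\sum_ia_i^{-1}-(m+1)t_1,\qquad\ell_2=(m+1)t_0-t_1\sum_ia_i.
\]
The residues of $\omega$ at $y=a_i$, at $y=0$ and at $y=\infty$ are
\begin{equation}\label{eq:residues}
x_i=\frac{(t_0-a_it_1)^{m+1}}{a_i^2f'(a_i)}\quad(i\leq m-1),\qquad x_m=\frac{t_0^m\ell_1}{f(0)},\qquad x_{m+1}=-(-t_1)^m\ell_2.
\end{equation}
Their sum is zero. We use parameters $\bw\in\A^{m-1}$ and put
\[
a_i=w_i^2.
\]
Let $W$ be the dense open set where the $a_i$ are distinct and nonzero and $\ell_1,\ell_2$ are independent. On $W$ the curves \eqref{eq:residues} are admissible.

\subsubsection{Property V}
Multiply all coordinates by $a_1-a_2$, and consider a $K$-point with $t=(z:1)$ at which $w_1=w_2$ and $0,z,a_2,\dots,a_{m-1}$ are distinct. The new coordinates are regular there. The first two are nonzero and the others vanish, so the image is $p_{\{1,2\}}$.

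\subsubsection{Property L}
In the space of the $a_i$, take the union of the following sets:
\begin{itemize}
\item the pairwise intersections of the hyperplanes $\{a_i=0\}$ and $\{a_i=a_j\}$;
\item the sets $\{a_i=\sum_ka_k=0\}$;
\item the sets $\{a_i=a_j,\ a_1\cdots a_{m-1}\,\ell_1(a_i,1)\,\ell_2(a_i,1)=0\}$ for $i\neq j$.
\end{itemize}
They have codimension at least $2$. For the second kind this holds because $m\geq3$. For the third it holds because $\ell_1(1,1)=-2$ and $\ell_2(1,1)=2$ at $\ba=(1,\dots,1)$. Let $Z$ be the preimage of the union under the finite map $\bw\mapsto\ba$.

Let $v$ be large, in particular prime to $m+1$, and let $\bw\in W(K_v)$ avoid $Z$ at $v$. At most one of the elements $a_i$ and $a_i-a_j$ with $i<j$ is not a unit. We choose $t=(z:1)$ as follows.

Suppose that all of them are units. The reductions of $\ell_1$ and $\ell_2$ are nonzero, so we can choose $z\in\OO_v$ such that all coordinates \eqref{eq:residues} are units.

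Suppose that $e=\ord_v(a_i-a_j)>0$. Choose $z$ with $\ord_v(z-a_i)=\ord_v(z-a_j)=e$. Then
\[
\ord_vx_i=\ord_vx_j=(m+1)e-e\geq m.
\]
Since $\ell_1(a_i,1)$ and $\ell_2(a_i,1)$ are units, so are all other coordinates.

Suppose that $e=\ord_va_i>0$. Then $e\geq2$, because $a_i$ is a square. Put $z=\tau a_i$, where $\tau$, $\tau-1$ and $\tau-m-1$ are units. Then $\ell_1(z,1)$ is congruent to $\tau-m-1$ and $\ell_2(z,1)$ is congruent to $-\sum_ka_k$, so both are units. Hence
\[
\ord_vx_i=\ord_vx_m=(m-1)e\geq2m-2\geq m,
\]
and all other coordinates are units.

In each case $x_{m+1}$ is a unit and $\bx(\bw;t)\in\Cam_v$.

\subsubsection{Dominance}
Put $t=(z,1)$, and consider the map $(\ba,z)\mapsto\bx\in L$ on the set where $0,z,a_1,\dots,a_{m-1}$ are distinct. Source and target have dimension $m$, so it suffices to show that the differential is injective. Let $(\dot\ba,\dot z)$ lie in its kernel. Then the variation
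\[
\dot\omega=\Big(\frac{(m+1)\dot z}{z-y}+\sum_{i=1}^{m-1}\frac{\dot a_i}{y-a_i}\Big)\omega
\]
has no residues, and hence $\dot\omega=\mathrm dg$ for a rational function $g(y)$.

The differential $\dot\omega$ has at most double poles at $0,a_1,\dots,a_{m-1}$ and no other finite poles. At $\infty$ it has at most a simple pole, and so it is regular there, as the residue vanishes. Thus $g$ has at most $m$ poles, counted with multiplicity. On the other hand, $\dot\omega$ vanishes to order at least $m$ at $y=z$, so $g-g(z)$ vanishes to order at least $m+1$ there. Therefore $g$ is constant and $\dot\omega=0$, which forces $\dot z=0$ and $\dot\ba=0$.

So $\phi$ is dominant, and $\Cam$ is Zariski dense by Proposition \ref{prop:family}. This proves Theorem \ref{thm:fermat}. \qed

\end{document}
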